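\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sys}{\rho_{\mathrm{sys}}}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}

\title{A sharp systolic inequality on the three-sphere\\ from lower bounds on the index of closed orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Reeb flow on the three-sphere with a disk-like global surface of section whose boundary is non-degenerate of index 3. Assume that the closed orbits which link the boundary once have index at least 5, and that every closed orbit rotates at least $\kappa$ times per return, where $-1/2<\kappa\leq 3/2$. We prove that the systolic ratio is at most $4/(1+2\kappa)$. This bound is optimal for $\kappa\geq 1/2$. For $\kappa=1/2$ it equals 2 and is approached by dynamically convex forms. If the assumption on $\kappa$ is replaced by dynamical convexity, the systolic ratio is at most 4.
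\end{abstract}

\section{Introduction}

\subsection{Systolic ratio and rotation of closed orbits}

Given a contact form $\alpha$ on $S^3$, we write $R_\alpha$ for its Reeb vector field, $T(\gamma)$ for the period of a closed orbit $\gamma$, $T_{\min}(\alpha)$ for the smallest period, and $\vol(\alpha)$ for the integral of $\alpha\wedge d\alpha$. The systolic ratio of $\alpha$ is
\[
\sys(\alpha):=\frac{T_{\min}(\alpha)^2}{\vol(\alpha)}.
\]
We denote by $\mu(\gamma)$ the lower semi-continuous Conley-Zehnder index in a global trivialization of $\ker\alpha$, and by
\[
\rot(\gamma):=\lim_{k\to\infty}\frac{\mu(\gamma^k)}{2k}
\]
the number of turns made by the linearized flow during one period. The condition $\mu(\gamma)\geq 2j+1$ is equivalent to $\rot(\gamma)>j$. The form is dynamically convex if $\mu\geq3$ for all closed orbits, as is the case on the boundary of a strongly convex domain \cite{hwz}.

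Abbondandolo, Bramham, Hryniewicz and Salom\~ao proved in \cite{abhs1} that $\sys\leq 1$ near the round sphere and that $\sys$ is unbounded on tight contact forms. In \cite{abhs2} they found dynamically convex forms with systolic ratio arbitrarily close to 2. They asked whether 2 is an upper bound in this class and, more generally, whether lower bounds on rotation numbers give upper bounds on $\sys$. It is now known that dynamical convexity is weaker than convexity \cite{ce} and that $\sys\leq1$ fails for convex domains \cite{hko}. Upper bounds are available in the presence of symmetries, see e.g.\ \cite{ct}. The boundedness of $\sys$ on all dynamically convex forms is listed as open in \cite{hloqs}.

We prove a sharp inequality of this type which requires no symmetry, integrability or closeness to a model. We call a closed orbit $\gamma_0$ a \emph{disk binding} if it binds an open book $\Theta:S^3\setminus\gamma_0\to\R/\Z$ whose pages are disks, and $d\Theta(R_\alpha)$ has a positive lower bound. A dynamically convex form has an unknotted closed orbit of index 3 \cite{hwz}, and all its unknotted closed orbits are disk bindings \cite[Theorem 1.3]{hs}.

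\begin{thm}\label{main}
Let $\alpha$ be a contact form on $S^3$, let $\gamma_0$ be a disk binding with $1<\rot(\gamma_0)<2$, and let $-1/2<\kappa\leq3/2$. Assume that the closed orbits $\gamma$ in $S^3\setminus\gamma_0$ satisfy:
\begin{enumerate}[(A)]
\item $\mu(\gamma)\geq5$ whenever $\lk(\gamma,\gamma_0)=1$;
\item $\rot(\gamma)\geq\kappa\,\lk(\gamma,\gamma_0)$.
\end{enumerate}
Then
\[
\sys(\alpha)\leq\frac{T(\gamma_0)^2}{\vol(\alpha)}\leq\frac{4}{1+2\kappa}.
\]
\end{thm}

The condition on $\rot(\gamma_0)$ holds if $\gamma_0$ is non-degenerate of index 3. Condition (A) holds for the short axis of every ellipsoid other than a ball. It concerns only the fixed points of the return map, so it puts no bound on the entropy. Nothing is assumed about trajectories which are not closed.

\begin{thm}\label{sharp}
For every $\kappa\in(-1/2,3/2]$ there are pairs $(\alpha,\gamma_0)$ as in Theorem \ref{main} for which $T(\gamma_0)^2/\vol(\alpha)$ is arbitrarily close to $4/(1+2\kappa)$. If $\kappa\geq1/2$, they can be chosen to be dynamically convex with $T_{\min}(\alpha)=T(\gamma_0)$.
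\end{thm}

These forms are obtained by inserting the plug of \cite{abhs2} into an ellipsoid. The dynamically convex examples of \cite{abhs2} satisfy (B) with $\kappa=1/2$. The two theorems show that the value 2 found there is the exact supremum of $\sys$ under the assumptions of Theorem \ref{main} with this $\kappa$. The case $\kappa=0$ covers forms without orbits of negative rotation number, and gives the following statement.

\begin{cor}
If $\alpha$ is dynamically convex and $\sys(\alpha)>4$, then every non-degenerate unknotted closed orbit of index 3 forms a Hopf link with a closed orbit of index 3 or 4.
\end{cor}

\subsection{Self-linking of collections of closed orbits}

The analogue of (B) for all trajectories was introduced by Florio and Hryniewicz \cite{fh}, who showed that a dynamically convex flow is right-handed if it holds with $\kappa>1$. The mean value theorem relating linking to linearized rotation \cite{bb,flo} then gives $\vol(\alpha)\geq(\kappa-1)T(\gamma_0)^2$. This says nothing for $\kappa\leq1$, which is the range of the examples in \cite{abhs2}.

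The main step in our proof is that every weighted collection $m$ of closed orbits has total self-linking at least $\frac{1+2\kappa}{4}\lk(m,\gamma_0)^2$. We minimize the self-linking in the pseudo-Anosov model of the collection. The minimum is attained on finitely many closed orbits, because on a template the problem is a rational quadratic program. The first variation at the minimizer is a cohomology class which is non-negative on closed orbits. By (B), the corresponding cross-sections have small Euler characteristic, and by (A) they cannot. The passage from closed orbits to the volume uses the Weyl law of embedded contact homology.

Three ideas come from elsewhere. Estimating linking numbers by reconnecting orbits on a template appears in Dehornoy's work, see \cite{deh}. Differentiating the Weyl law is due to Irie \cite{iri}, and its use together with linking numbers goes back to Hutchings \cite{hut2}. Lemma \ref{saddle} was suggested by the relation between fixed points and knot Floer homology \cite{ni}, although the proof given here is elementary.

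Our results do not settle the questions of \cite{abhs2} in full. The following problems are not solved here:
\begin{enumerate}[(i)]
\item Can (A) be replaced by the assumption $T(\gamma_0)=T_{\min}(\alpha)$? The minimization problem would then have one constraint for each fixed point, and our argument does not control the multipliers.
\item Under (A), does dynamical convexity alone imply $\sys\leq2$?
\end{enumerate}

Section \ref{sdisk} contains the self-linking estimate, stated for disk maps. Theorems \ref{main} and \ref{sharp} are proved in Section \ref{ssphere}.

\section{Winding numbers of periodic points of disk maps}\label{sdisk}

\subsection{The main estimate}

Let $f$ be a diffeomorphism of the closed disk $\D$ which preserves a finite measure with smooth positive density in the interior. We fix an isotopy from the identity to $f$ and extend it periodically in time. Angles are measured in turns, and periodic points of $f$ are understood to be interior points.

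If $z\neq z'$ are periodic points, let $w(z,z')\in\Q$ be the mean angular velocity of the vector joining their trajectories. Let $w(z,z)$ be the mean angular velocity of a tangent vector along the trajectory of $z$. A \emph{weight} is a finitely supported invariant function $m\geq0$ on the set of periodic points. We set
\[
|m|:=\sum_z m(z),\qquad \langle m,m\rangle:=\sum_{z,z'}m(z)m(z')\,w(z,z').
\]
Throughout this section $-1/2<\kappa\leq3/2$ and
\[
c:=\frac{1+2\kappa}{4}\leq1.
\]
We make the following assumptions:
\begin{enumerate}[(a)]
\item the rotation number $\theta_0$ of the isotopy on $\partial\D$ is larger than 1;
\item $w(x,x)>1$ for every fixed point $x$;
\item $w(z,z)\geq\kappa-1$ for every periodic point $z$.
\end{enumerate}

\begin{prop}\label{key}
Every weight satisfies $\langle m,m\rangle\geq c\,|m|^2$.
\end{prop}

\subsection{Pairs of periodic points}

We use the following facts on transverse foliations \cite{lc1,lc2,bcl,lr}. Let $g$ be a homeomorphism of the plane which preserves a finite measure of full support, and let $I$ be an isotopy from the identity to $g$ fixing a point $x$. Then $I$ is homotopic relative to $x$ to an isotopy fixing a closed set $Z\ni x$ whose complement carries an oriented foliation such that every trajectory is homotopic to a positively transverse path. If $Z$ is finite, every leaf joins two distinct points of $Z\cup\{\infty\}$. A point of $Z\cup\{\infty\}$ at which the local rotation number is not zero is then a sink or a source.

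\begin{lem}\label{pairs}
All periodic points $z,z'$ satisfy $w(z,z')\geq\kappa-1$. If $x$ is a fixed point, then $w(x,z)>1$.
\end{lem}

\begin{proof}
Let $N\geq1$ and $j$ be integers such that $N\theta_0>j$ and $Nw(x,x)>j$ for all fixed points $x$ of $f^N$. We claim that $Nw(x,z)>j$ for every such $x$ and every periodic point $z$.

Compose the isotopy of $f^N$ with $-j$ full rotations, deform it so that it fixes $x$, and let $Z$ be as above. Distinct points of $Z$ do not wind around each other. Hence $Z$ cannot accumulate at an interior point, where the linearized rotation number is positive. Nor can it accumulate at $\partial\D$, whose points turn positively around $x$. So $Z$ is finite, and all points of $Z\cup\{\infty\}$ are sinks or sources. The Poincar\'e-Hopf formula gives $Z=\{x\}$. All leaves join $x$ to $\infty$, so every periodic trajectory turns around $x$ in the same direction as the points near $x$. This proves the claim.

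The second assertion is the case $N=j=1$. For the first, let $N$ be a common period of $z$ and $z'$, let $j$ be the largest integer below $N(\kappa-1)$, and let $N\to\infty$.
\end{proof}

\subsection{The outer piece of a finite invariant set}

Let $P$ be a finite invariant set with at least two points. By the Nielsen-Thurston theorem, $f$ is isotopic relative to $P$ to a homeomorphism $F$ in standard form, see \cite{boy,jg}. We append this isotopy to that of $f$. The \emph{outer piece} of $P$ is the piece $N$ of the decomposition which is adjacent to $\partial\D$. One boundary circle of $N$ is parallel to $\partial\D$. The others bound at least two disks, called \emph{holes}, each of which meets $P$. The map $F|_N$ is periodic or pseudo-Anosov.

Let $\theta(P)$ be the rotation number of $F$ on the outer circle of $N$. For a hole $H$, let $s(H)$ be the mean rotation number of $F$ on $\partial H$. If $z,z'\in P$ lie in distinct holes $H,H'$, then $w(z,z')$ depends only on the holes, and we denote it by $w(H,H')$.

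\begin{lem}\label{twist}
We have $\theta(P)>1$, and $s(H)>1$ for every invariant hole $H$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the disk blown up at $P$, and let $b$ be an invariant boundary circle of $N$ with rotation number $s\leq1$. We treat the outer circle first and the holes afterwards. It suffices to find a fixed point of $f$ on $\Sigma$ whose closed orbit is freely homotopic, in the mapping torus, to the loop which turns once along $b$. Such a point has winding number 1 with the points of $P$ enclosed by $b$. This contradicts (a) if it lies on $\partial\D$, and (b) or Lemma \ref{pairs} otherwise.

If $s=1$, then $F$ has fixed points on $b$. Their Nielsen class contains either a boundary circle of a pseudo-Anosov piece or the whole of $N$. It therefore has negative index \cite{jg} and is realized by $f$.

If $s<1$, compactify the annular cover of $\Sigma$ associated with $b$, using a hyperbolic metric. Then $f$ lifts to a homeomorphism of a closed annulus, whose rotation number at the end facing $N$ is $s$. At the other end the rotation number is $\theta_0$ if $b$ is the outer circle, $w(x,x)$ if $b$ encloses a single point $x$, and $\theta(P\cap H)$ if $b=\partial H$ encloses several points. In each case it exceeds 1. Since $b$ and $f(b)$ enclose the same area, the lift has zero flux, so every essential closed curve meets its image. The Poincar\'e-Birkhoff theorem for homeomorphisms with this property \cite{gui} gives the required fixed point.
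\end{proof}

Given a weight $m$ with support $P$ and a hole $H$, we set
\[
M_H:=\sum_{z\in H}m(z),\qquad w_H:=M_H^{-2}\sum_{z,z'\in H}m(z)m(z')\,w(z,z').
\]
The next lemma is a computation which does not use (a)--(c).

\begin{lem}\label{periodic}
Assume that $F|_N$ is periodic, $\theta(P)>1$, $|m|=1$ and $u\leq c$. If $w_H\geq\kappa-1$ for all holes and $w_H\geq u$ for the invariant ones, then $\langle m,m\rangle\geq u$. The inequality is strict if $u<c$.
\end{lem}

\begin{proof}
The map $F|_N$ is conjugate to a rotation by $\theta:=\theta(P)$, so $w(H,H')=\theta$ for distinct holes. Let $q$ be the denominator of $\theta$. If $q=1$, all holes are invariant and $\langle m,m\rangle>u$, because $\theta>1\geq u$.

If $q\geq2$, then $\theta\geq1+1/q$ and at most one hole is invariant. Let $M_0<1$ be its mass, or $M_0=0$ if there is none. The other holes are permuted in cycles of length $q$, so the sum of the squares of their masses is at most $(1-M_0)^2/q$. The mean of $w$ over pairs of points in these holes is therefore at least
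\[
\Bigl(1-\frac1q\Bigr)\Bigl(1+\frac1q\Bigr)+\frac{\kappa-1}{q}.
\]
This is a concave function of $1/q\in[0,1/2]$ with values 1 and $c$ at the end points. Hence $\langle m,m\rangle\geq uM_0^2+c(1-M_0^2)$.
\end{proof}

\subsection{Minimizing weights}

Let $G$ be a homeomorphism of a closed disk, with a chosen isotopy from the identity, which is pseudo-Anosov relative to a finite set $C$ of marked interior points. Define $w(z,z')$ for distinct periodic points as before, now allowing boundary points. Let $s(z)\in\Q$ be the mean rotation number of the prongs at $z$. Set $w(z,z):=s(z)$ for $z\notin C$. On $C$, let $w(z,z)\leq s(z)$ be any rational numbers which are constant along orbits.

\begin{lem}\label{template}
The function $\langle m,m\rangle$ has a minimum on the weights of $G$ with $|m|=1$. It is attained at a rational weight.
\end{lem}

\begin{proof}
Embed the mapping torus of the disk in $S^3$ in the standard way. Then $\langle m,m\rangle$ is the total linking number of a weighted framed link. By the Birman-Williams construction \cite{bw,ghs}, the closed orbits of the suspension are carried by a template $\mathcal T$ in the complement of the orbits of $C$, and the framing $s$ is the framing given by $\mathcal T$. Finitely many orbits are replaced by their push-offs along prongs. These have the same linking numbers and framings as multiples of the original orbits.

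Consider a link carried by $\mathcal T$, with $x_e$ strands in the strip $e$. In a diagram of $\mathcal T$, twists of strips and crossings between strips contribute a rational quadratic form in $x=(x_e)$ to the total framed linking number. The remaining crossings occur where two strips $e,e'$ merge at a branch line. They all have the same sign, which depends only on the branch line. Their number lies between 0 and $x_ex_{e'}$, and both extremes are obtained by placing all strands of $e$ on one side of those of $e'$. This choice can be made independently at each branch line. So there is a rational quadratic form $q_0$ such that $q_0(x)$ is the least total linking number among links with given $x$.

Two strands of such a link with different itineraries are ordered on a branch line in the same way as the periodic points with these itineraries. Strands with equal itineraries run parallel. Hence the link has the linking numbers of a collection of closed orbits with multiplicities.

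Now add variables $y\geq0$ for the weights of the orbits in $C$. Their linking numbers with the link are linear in $x$, so we get a rational quadratic form $q(x,y)$. The conservation law at the branch lines, non-negativity, and the condition of total mass 1 define a compact rational polytope $K$. By the above, every rational weight of mass 1 satisfies $\langle m,m\rangle\geq\min_Kq$, and by continuity so does every weight of mass 1. Conversely, each rational point of $K$ gives a rational weight of mass 1 with $\langle m,m\rangle\leq q(x,y)$. Here a push-off of an orbit in $C$ is replaced by that orbit, which is allowed because $w(z,z)\leq s(z)$.

Finally, choose a minimizer of $q$ lying in a face of $K$ of least dimension. It is the only critical point of $q$ on the affine hull of this face, since otherwise $q$ would be constant on a line through it. Hence it is rational.
\end{proof}

\subsection{Cross-sections of a pseudo-Anosov outer piece}

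Let $N$ be a pseudo-Anosov outer piece, with rotation number $\theta$ and $p$ prongs on its outer circle. Then $p\theta\in\Z$. We let $a$ range over the holes and the interior singular points, and denote by $p_a$ and $s(a)$ the number of prongs and their mean rotation number. Set $k_a:=1-p_a/2$. The Euler-Poincar\'e formula gives
\begin{equation}\label{EP}
\sum_ak_a=1+\frac p2 .
\end{equation}
The unstable line field is homotopic to the line field whose angle at $z$ is $\sum_ak_a\arg(z-a)$. So its mean angular velocity along a periodic trajectory is $\sum_ak_aw(z,a)$ plus a constant. Evaluating on the outer circle shows that this constant is $-p\theta/2$. Evaluating on the boundary of a hole $H$, we obtain
\begin{equation}\label{rotformula}
s(H)=k_Hs(H)+\sum_{a\neq H}k_aw(H,a)-\frac{p\theta}{2}.
\end{equation}

Let $M$ be the mapping torus of $N$ with its suspension flow, and let $\eta\in H^1(M;\Q)$. Denote by $e(a)$ the value of $\eta$ per unit time on a closed orbit through the singular point $a$, or on the boundary of the hole $a$. Define $e_\infty$ in the same way on the outer circle, and set
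\[
X(\eta):=\frac p2\,e_\infty+\sum_{H}\frac{p_H}{2}\,e(H)+\sum_{a\ \mathrm{singular}}\Bigl(\frac{p_a}{2}-1\Bigr)e(a).
\]
If $\eta$ is dual to a cross-section $S$, the Euler-Poincar\'e formula for the induced foliation of $S$ gives $X(\eta)=-\chi(S)$.

\begin{lem}\label{saddle}
Assume that $\eta$ is non-negative on all interior closed orbits and does not vanish on any boundary circle of $N$. Then $\frac p2e_\infty\leq X(\eta)$. If $p=1$, then $e_\infty\leq X(\eta)$.
\end{lem}

\begin{proof}
Measures on interior closed orbits are dense among invariant measures, so $\eta$ is non-negative on all invariant measures. In particular $e(a)\geq0$, which gives the first inequality.

Let $p=1$. Add to $\eta$ a small positive rational multiple of the class of the fibration $M\to\R/\Z$ and rescale. By \cite{fri}, we may then assume that $\eta$ is dual to a cross-section $S$, which is incompressible. The assumption on the boundary circles allows us to make $\partial S$ transverse to the fibers $N_t$. By the theorem of Roussarie and Thurston for taut foliations (\cite[Theorem 4]{thu}, \cite[Section 9.5]{cc}), $S$ is isotopic to a surface which is transverse to the fibers except at finitely many saddles. There are $-\chi(S)=X(\eta)$ saddles, and we may assume that they lie in distinct fibers.

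Choose a new flow on $M$ which maps fibers to fibers and preserves $S$, except in a small box around each saddle. In such a box we arrange that $S$ meets each flow line in a connected set. Let $h$ be the upper semi-continuous integer valued function on the cyclic cover dual to $S$ which jumps by one across the lifts of $S$. Along a lifted flow line, $h$ is constant outside the boxes and changes by at most one in each box. During one period a flow line passes each box at most once. Hence every closed orbit $\gamma$ of period one of the new flow satisfies $|\eta(\gamma)|\leq X(\eta)$.

The return map of the new flow is isotopic to the pseudo-Anosov map. Since $p=1$, the latter has fixed points on the outer circle, and their Nielsen class has index $-1$ \cite{jg}. So the new flow has a closed orbit of period one in the same free homotopy class, and the value of $\eta$ on it is $e_\infty$.
\end{proof}

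\subsection{Proof of Proposition \ref{key}}

By continuity we may assume that $m$ is rational, and we may replace the numbers $w(z,z)$ on its support $P$ by slightly larger rational numbers, constant along orbits. We normalize $|m|=1$ and argue by induction on the cardinality of $P$. If $P$ is one point, the claim follows from (b).

Otherwise, consider the outer piece $N$ of $P$. We have $w_H\geq\kappa-1$ for all holes by Lemma \ref{pairs}, and $w_H\geq c$ for invariant holes by induction. If $F|_N$ is periodic, Lemmas \ref{twist} and \ref{periodic} conclude the proof. From now on $F|_N$ is pseudo-Anosov.

\medskip
\noindent{\sc The model.} Collapse each hole $H$ to a marked point $z_H$. This gives a map $G$ as in Lemma \ref{template}, for which we set
\[
w(z_H,z_H):=\min\{w_H,s(H)\}.
\]
We claim that:
\begin{enumerate}[(i)]
\item $w(z,z')\geq\kappa-1$ for all interior periodic points of $G$;
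\item $w(z,z)\geq c$ for all interior fixed points of $G$;
\item $\theta(Q)>1$ for every finite $G$-invariant set $Q$ of at least two interior points.
\end{enumerate}
Every finite collection of interior periodic orbits of a pseudo-Anosov piece persists, with its braid type, under isotopies relative to $P$ \cite{af,hal,boy}. Thus $f$ has a finite invariant set $P'\supset P$ which realizes the holes together with any given finite set of unmarked periodic orbits.

Lemma \ref{pairs} now gives (i) for $z\neq z'$. The number $s(z)$ is a limit of numbers $w(z,z')$, where $z'$ is a periodic point which follows $z$ for most of its period. So (i) also holds for $z=z'$. An interior fixed point of $G$ is an invariant hole of the outer piece of a suitable $P'$, so $s(z)>1\geq c$ by Lemma \ref{twist}. This gives (ii). Finally, $Q$ corresponds to an invariant subset of some $P'$, in which each marked point of $Q$ is replaced by the points of $P$ in its hole. This replacement does not change the rotation number of the outer circle, so Lemma \ref{twist} gives (iii).

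\medskip
\noindent{\sc The minimizer.} Let $m_*$ be the rational minimizer of Lemma \ref{template}, let $Q$ be its support, and let $u:=\langle m_*,m_*\rangle$. The weight which gives $z_H$ the mass $M_H$ shows that $u\leq\langle m,m\rangle$. Assume by contradiction that $u<c$. The first variation at $m_*$ gives
\begin{equation}\label{variation}
\sum_{z'}m_*(z')\,w(z,z')\geq u\quad\mbox{for all periodic points $z$ of $G$,}
\end{equation}
with equality on $Q$. At a boundary point the left-hand side is $\theta(P)>1$, so $Q$ lies in the interior. By (ii), it has at least two points.

Let $N'$ be the outer piece of $Q$ for the map $G$. From now on, holes and the numbers $M_H$, $w_H$ refer to $N'$ and $m_*$. We have $\theta:=\theta(Q)>1$ by (iii), and $w_H\geq\kappa-1$ by (i). For invariant holes, $w_H\geq u$ by minimality. If $N'$ were periodic, Lemma \ref{periodic} would give $\langle m_*,m_*\rangle>u$. So $N'$ is pseudo-Anosov.

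\medskip
\noindent{\sc The contradiction.} On the mapping torus of $N'$ consider the rational class
\[
\eta(\gamma):=\lk(\gamma,m_*)-u\deg(\gamma),
\]
where $\deg$ is the class of the fibration. It does not vanish on the boundary circles of $N'$, because each of them encloses positive mass. Every interior closed orbit of the pseudo-Anosov map of $N'$ is freely homotopic, in the complement of the orbits of $Q$, to a closed orbit of $G$. By \eqref{variation}, $\eta$ is non-negative on it. So Lemma \ref{saddle} applies.

We compute $X(\eta)$. We have $e_\infty=\theta-u$ and, with the convention $w(H,H):=s(H)$,
\[
e(a)=\sum_HM_Hw(a,H)-u .
\]
By \eqref{EP} and \eqref{rotformula},
\[
\sum_ak_ae(a)=\sum_HM_Hs(H)-u+\frac p2(\theta-u).
\]
Averaging the equality in \eqref{variation} over $Q\cap H$ gives $e(H)=M_H(s(H)-w_H)$. Therefore
\[
X(\eta)=\frac p2(\theta-u)+\sum_He(H)-\sum_ak_ae(a)=u-\sum_HM_Hw_H\leq u+1-\kappa .
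\]
Since $p\theta$ is an integer and $\theta>1$, we have $p\theta\geq p+1$. If $p\geq2$, the first inequality of Lemma \ref{saddle} gives $p+1-pu\leq2(u+1-\kappa)$, that is,
\[
u\geq1-\frac{3-2\kappa}{p+2}\geq1-\frac{3-2\kappa}{4}=c .
\]
If $p=1$, the second inequality gives $2-u\leq u+1-\kappa$, so $u\geq(1+\kappa)/2>c$. Both cases contradict $u<c$. \qed

\section{From the disk to the three-sphere}\label{ssphere}

\subsection{The return map}

Let $\alpha$ and $\gamma_0$ be as in Theorem \ref{main}, scaled so that $T(\gamma_0)=1$. The form $\alpha$ is tight, because it is supported by an open book with disk pages. Blowing up $\gamma_0$ gives a solid torus $\D\times\R/\Z$, which we trivialize so that the circles $\{z\}\times\R/\Z$ with $z\in\partial\D$ are meridians of $\gamma_0$. The Reeb flow, parametrized by $\Theta$, defines a smooth isotopy of $\D$. Its time-one map $f$ preserves the restriction of $d\alpha$ to a page.

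For a simple closed orbit $\gamma$ with self-linking number $\mathrm{sl}(\gamma)$, set
\[
\lk(\gamma,\gamma):=\mathrm{sl}(\gamma)+\rot(\gamma).
\]
This is the rotation number of $\gamma$ relative to a Seifert surface. For an orbit set $\Gamma=\{(\gamma_i,m_i)\}$ we write
\[
\mathrm{Lk}(\Gamma):=\sum_{i,j}m_im_j\,\lk(\gamma_i,\gamma_j),\qquad n(\Gamma):=\sum_{\gamma_i\neq\gamma_0}m_i\,\lk(\gamma_i,\gamma_0).
\]
If $\Gamma$ does not contain $\gamma_0$, it defines a weight $m$ with $|m|=n(\Gamma)$ and $\langle m,m\rangle=\mathrm{Lk}(\Gamma)$.

Since $\mathrm{sl}(\gamma_0)=-1$, we have $\theta_0=1/(\rot(\gamma_0)-1)>1$. The product trivialization and the global one differ by one turn along a meridian of $\gamma_0$. Hence the orbit $\gamma$ through a periodic point $z$ satisfies
\[
\rot(\gamma)=\bigl(1+w(z,z)\bigr)\lk(\gamma,\gamma_0).
\]
Thus (A) and (B) are the assumptions (b) and (c), and Proposition \ref{key} applies to $f$.

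\subsection{Proof of Theorem \ref{main}}

We must show that $V:=\vol(\alpha)\geq c$. We use the ECH spectrum $c_k(\beta)$ of a tight contact form $\beta$ on $S^3$, which has the following properties \cite{hut1,chr}. It is homogeneous, monotone and $C^0$-continuous with respect to conformal factors, and
\begin{equation}\label{weyl}
\lim_{k\to\infty}\frac{c_k(\beta)^2}{2k}=\vol(\beta).
\end{equation}
If $\beta$ is non-degenerate, $c_k(\beta)$ is the action of an orbit set $\Gamma$ of ECH index $2k$:
\[
2k=\sum_{i\neq j}m_im_j\lk(\gamma_i,\gamma_j)+\sum_i\Bigl(m_i^2\,\mathrm{sl}(\gamma_i)+\sum_{l=1}^{m_i}\mu(\gamma_i^l)\Bigr).
\]
Since $\mu(\gamma^l)\geq2l\,\rot(\gamma)-1$, this implies
\begin{equation}\label{index}
\mathrm{Lk}(\Gamma)+\sum_im_i\,\rot(\gamma_i)\leq2k+\sum_im_i .
\end{equation}
Below, $C$ denotes positive constants which depend only on $\alpha$ and the open book.

\medskip
\noindent{\sc A deformation of $\alpha$.} Take tubular coordinates $(t,\zeta)\in\R/\Z\times\D$ along $\gamma_0$ with $\zeta=re^{2\pi i\Theta}$. On the pages $d\alpha$ has density $h\,r\,dr\,dt$, where $h$ is smooth and positive up to $r=0$. Set $I:=\int_0^rh\,r\,dr$. Then $\sqrt I$ is a smooth coordinate on the blow-up.

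Let $\chi_0$ be concave and non-decreasing, with $\chi_0(x)=x$ for $x\leq1/2$ and $\chi_0(x)=1$ for $x\geq2$. For small $\delta>0$ let $\chi_\delta:=\chi_0(I/\delta)$ where $I\geq\delta/4$, extended by 1. On $\{I\leq\delta/4\}$ we use a monotone cut-off function of $I/\delta$ to interpolate between $\epsilon r^2/\delta$ near $\gamma_0$ and $I/\delta$. Here $\epsilon>0$ is fixed so that $\epsilon r^2\leq I$. Then
\[
\alpha_{s,\delta}:=\alpha+s\chi_\delta\,d\Theta,\qquad 0\leq s\leq1,
\]
is a smooth form on $S^3$. Off $\gamma_0$, the kernel of $d\alpha_{s,\delta}$ is spanned by
\[
\frac{R_\alpha}{d\Theta(R_\alpha)}+sY,
\]
where $Y$ is the Hamiltonian vector field of $\chi_\delta$ on the pages. We have $\alpha(Y)\geq0$ everywhere, $\alpha(Y)\geq1/(C\delta)$ on $\{I\leq\delta/2\}$, and $Y=\delta^{-1}\chi_0'(I/\delta)\,\partial_t$ on $\{I\geq\delta/4\}$.

It follows that $\alpha_{s,\delta}$ is a contact form, that $\gamma_0$ is still a closed orbit of period 1, and that every other closed orbit $\gamma$ has period at least $\lk(\gamma,\gamma_0)/C$. The same holds if $\chi_\delta$ is replaced by a convex combination of two such functions. By Gray's theorem and monotonicity,
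\begin{equation}\label{mono}
c_k(\alpha_{s,\delta_0})\leq c_k(\alpha_{s,\delta})\leq e^{Cs}c_k(\alpha)\qquad\mbox{whenever }\chi_\delta\geq\chi_{\delta_0}.
\end{equation}
The last condition holds if $\delta$ is small compared to $\delta_0$. Moreover,
\[
\vol(\alpha_{s,\delta})=V+2s\int_{S^3}\chi_\delta\,d\Theta\wedge d\alpha ,
\]
and the integral tends to 1 as $\delta\to0$.

\medskip
\noindent{\sc An orbit set with large linking number.} Fix a small $\sigma>0$, and choose $\delta_0$ so that the last integral is at least $1-\sigma$. By \eqref{weyl} and \eqref{mono}, for all large $k$ and all small $\delta$,
\begin{equation}\label{slope}
\frac{c_k(\alpha_{\sigma,\delta})-c_k(\alpha_{\sigma^2,\delta})}{\sigma-\sigma^2}\geq\sqrt{2k}\,\bigl(V^{-1/2}-C\sigma\bigr).
\end{equation}
How large $k$ must be does not depend on $\delta$. We fix $k$, and will take $\delta$ small in terms of $\sigma$ and $k$.

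Perturb the path $s\mapsto\alpha_{s,\delta}$ slightly in $C^\infty$ so that almost all its members are non-degenerate, as in \cite{iri}. The function $c_k$ is Lipschitz along the path. So there is a non-degenerate parameter in $[\sigma^2,\sigma]$ at which its derivative exists and is at least its mean slope. Near this parameter, $c_k$ is a continuous selection among the actions of finitely many orbit sets of index $2k$. Its derivative is therefore the integral of the derivative of the contact form over one of them.

Now let the perturbation tend to zero. These orbit sets have bounded action, so a subsequence converges. The left-hand side of \eqref{index} passes to the limit, because strands which converge to the same orbit wind around each other at the rate of its linearized flow. Also, $\int_\gamma\chi_\delta\,d\Theta\leq\lk(\gamma,\gamma_0)$ for $\gamma\neq\gamma_0$, and the integral over $\gamma_0$ vanishes. We obtain $s\in[\sigma^2,\sigma]$ and an orbit set $\Gamma$ of $\alpha_{s,\delta}$, of action at most $C\sqrt k$, such that
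\begin{equation}\label{gamma}
n(\Gamma)\geq\sqrt{2k}\,\bigl(V^{-1/2}-C\sigma\bigr),\qquad \mathrm{Lk}(\Gamma)+\sum_im_i\,\rot(\gamma_i)\leq2k+C\sqrt k .
\end{equation}

\medskip
\noindent{\sc Orbits near the binding.} The orbits of $\Gamma$ which avoid $\{I<2\delta\}$ are, up to parametrization, closed orbits of $\alpha$. We call the remaining ones, except for $\gamma_0$, \emph{collar orbits}. Let $w$ now refer to the deformed flow. We claim that, for $\delta$ small,
\begin{equation}\label{collar}
w(z,z')\geq1
\end{equation}
whenever $z$ lies on a collar orbit and $z'$ lies on any orbit of $\Gamma$ other than $\gamma_0$. This includes the case $z=z'$.

Set $y:=-\log I$. Near $\gamma_0$, in the region $\{I\geq\delta/4\}$, the flow parametrized by $\Theta$ has the form
\begin{equation}\label{ode}
\dot t=a(t,\sqrt I,\Theta)+g(y),\qquad \dot y=b(t,\sqrt I,\Theta).
\end{equation}
Here $a$ and $b$ are smooth and independent of $s$ and $\delta$, and $g\geq0$ is non-decreasing. In $\{I\leq\delta/2\}$ action accumulates at a rate of at least $\sigma^2/(C\delta)$, and crossing $\{\delta/4\leq I\leq\delta/2\}$ takes a time of at least $1/C$. For small $\delta$, the orbits of $\Gamma$ other than $\gamma_0$ thus stay in $\{I\geq\delta/4\}$. Since $n(\Gamma)\leq C\sqrt k$, collar orbits stay in $\{I\leq K\delta\}$, for some $K$ depending on $k$ but not on $\delta$. Every orbit of $\Gamma$ which meets this set stays in $\{I\leq K^2\delta\}$. Comparing \eqref{ode} with the flow on the boundary, we see that the mean $t$-velocity $v$ of such an orbit is at least $\theta_0-o(1)$ as $\delta\to0$.

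If the orbit of $z'$ avoids $\{I\leq K\delta\}$, then $w(z,z')=v(z)$ and \eqref{collar} holds. Otherwise
\[
w(z,z')=\tfrac12\bigl(v(z)+v(z')+\nu\bigr),
\]
where $\nu$ is the mean signed number of times at which the two points have the same coordinate $t$. Such a time counts positively if the point closer to $\gamma_0$ overtakes the other. For $z=z'$ the same formula holds with a tangent vector in place of the difference $(\Delta t,\Delta y)$.

For distinct points $|\Delta y|\leq\log(4K^2)$, so the slope $\phi:=\Delta t/\Delta y$ is well defined in a wedge $\{|\phi|\leq\phi_0\}$, with $\phi_0\leq1$ independent of $\delta$. Since $g$ is non-decreasing, \eqref{ode} gives
\[
\dot\phi\geq-C|\phi|-CK\sqrt\delta
\]
in this wedge. Negative contributions to $\nu$ come from passages from $\phi=\phi_0$ to $\phi=-\phi_0$, and the time needed for such a passage tends to infinity as $\delta\to0$. Hence $\nu\geq-o(1)$. Since $\theta_0>1$, this proves \eqref{collar}.

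\medskip
\noindent{\sc Conclusion.} Write $n:=n(\Gamma)$, and let $n_1$ be the part of $n$ due to the orbits avoiding $\{I<2\delta\}$. The terms of $\mathrm{Lk}(\Gamma)$ which involve $\gamma_0$ are non-negative, since the deformed flow is transverse to the pages. Proposition \ref{key} and \eqref{collar} give
\[
\mathrm{Lk}(\Gamma)\geq c\,n_1^2+(n^2-n_1^2)\geq c\,n^2 .
\]
By (B) and \eqref{collar}, $\sum_im_i\,\rot(\gamma_i)\geq-n/2\geq-C\sqrt k$. Then \eqref{gamma} yields
\[
2k\,c\,\bigl(V^{-1/2}-C\sigma\bigr)^2\leq2k+C\sqrt k .
\]
Letting $k\to\infty$ and then $\sigma\to0$, we obtain $c\leq V$. \qed

\subsection{Proof of Theorem \ref{sharp}}

We start from the boundary of the ellipsoid whose axes $\gamma_0$ and $\gamma_1$ have periods 1 and $3/2$. Its contact volume is $3/2$, and $\rot(\gamma_0)=5/3$, $\rot(\gamma_1)=5/2$. All other simple orbits have period 3 and rotation number 5, and link $\gamma_0$ twice. The return map to a page of $\gamma_0$ is the rotation by $3/2$ turns.

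Take a disk of area $a<1/2$ inside an open half of the page. Its orbit is a solid torus. All primitives of the area form of a disk differ by exact forms, so this solid torus has coordinates in which the contact form is
\[
x\,d\varphi+3\,d\psi,\qquad x\in[0,a],\quad\varphi,\psi\in\R/\Z .
\]
Here $(x,\varphi)$ are action-angle coordinates on the disk. Let $g$ be a convex non-increasing function which is supported in $[0,a)$, satisfies $g'\geq-1$, and is uniformly close to $a-x$. Following \cite{abhs2}, we replace the above form by
\[
x\,d\varphi+\bigl(3-(5-2\kappa)g(x)\bigr)d\psi .
\]
One turn in the direction $\psi$ now has action
\[
\tau(x)=3-(5-2\kappa)\bigl(g(x)-xg'(x)\bigr)\geq3-(5-2\kappa)a>\frac{1+2\kappa}{2}>0 ,
\]
so we obtain a contact form $\alpha$ on $S^3$. The function $\Theta-2\psi$ depends only on $(x,\varphi)$. Cutting it off, so that it vanishes on the support of $g$, gives an open book which shows that $\gamma_0$ is still a disk binding.

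The only orbit which links $\gamma_0$ once is $\gamma_1$, so (A) holds. During one turn in $\psi$, the angle $\varphi$ changes by $(5-2\kappa)g'(x)\geq2\kappa-5$. A closed orbit which makes $j$ turns links $\gamma_0$ exactly $2j$ times and has rotation number at least $2j\kappa$, so (B) holds. The volume is
\[
\vol(\alpha)=\frac32-2(5-2\kappa)\int_0^ag(x)\,dx ,
\]
which can be made arbitrarily close to $\frac32-\frac{5-2\kappa}{4}=\frac{1+2\kappa}{4}$.

If $\kappa\geq1/2$, then $\tau>1$, so $T_{\min}(\alpha)=T(\gamma_0)=1$. Choosing $g'>-1$, all closed orbits have rotation number larger than 1, and $\alpha$ is dynamically convex. \qed

\end{document}
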